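# The depth of Du Bois complexes via a double cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burke proved, using mixed Hodge modules, that if $\operatorname{depth}\underline\Omega^p_X+p\ge k$ for all $p\le m$, then the same inequality holds for all $p\ge k-m-2$. We give a short proof from classical Hodge theory, by applying Hodge symmetry to the cohomology of a double cover.

## 1. Introduction

A *variety* is a reduced separated scheme of finite type over $\mathbb C$, not necessarily irreducible or equidimensional. For $E\in D^b_{\rm coh}(X)$ put $\mathbb DE=R\mathcal Hom(E,\omega_X^\bullet)$ and
$$\operatorname{depth}E=\inf\{q:\mathcal H^{-q}\mathbb DE\ne0\}=\inf\{q:H^q_x(E)\neq0\text{ for some closed point }x\}.$$
The second equality is local duality. Let $\underline\Omega_X^p$ be the $p$-th Du Bois complex. We say that $X$ *satisfies $C(k,m)$* if
$$\operatorname{depth}\underline\Omega^p_X+p\ge k\qquad\text{for all }p\le m.$$

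**Theorem** (the main theorem of Burke [Bu1]). *Let $X$ be a variety without isolated points, and let $k,m$ be integers. If $X$ satisfies $C(k,m)$, then $\operatorname{depth}\underline\Omega^p_X+p\ge k$ for all $p\ge k-m-2$.*

The exclusion of isolated points is implicit in [Bu1]. It matters only for $(k,m)=(1,-1)$, where a point is a counterexample.

### Previous results

Mustață and Popa conjectured, in an equivalent form, that $\operatorname{depth}\mathcal O_X\ge j+2$ implies $\operatorname{depth}\underline\Omega_X^j\ge2$. They proved this for isolated singularities [MP]. Arapura and Hiatt proved it for singularities that are rational off a finite set [AH]. The case $m=0$ of Burke's theorem settles the conjecture, since $\operatorname{depth}\underline\Omega_X^0\ge\operatorname{depth}\mathcal O_X$ by [KS]. Burke also uses the theorem to extend the bounds of Ogus and Dao–Takagi on local cohomological dimension.

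The only previous proof that I know is Burke's. It works in the derived category of mixed Hodge modules, with its weights and duality. It uses Saito's description of $\underline\Omega_X^p$ in that category [Sa], two spectral sequences for filtered $\mathcal D$-modules, and two results of Park and Popa [PP, Propositions 5.2 and 6.4]. These are a symmetry statement for mixed Hodge modules and a weight bound for the cone of $\mathbb Q_X^H[\dim X]\to \mathrm{IC}_X^H$.

### What is new

The new contribution is a proof of the full theorem that needs none of this. It uses no Hodge modules, variations of Hodge structure, $\mathcal D$-modules, perverse sheaves or decomposition theorem, and no result of [Bu1] or [PP].

Here is the argument. Take $X$ affine and form a double cover branched along a general ample divisor. For $i<k$, let $M$ be the anti-invariant part of $H^i_c$ of the cover. Every Hodge type $(a,b)$ of $M$ satisfies:

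- $a\ge m+1$, by the depth hypothesis (Lemma 1);
- $b\ge m+1$, by complex conjugation;
- $a+b\le k-2$, by the ordinary hard Lefschetz theorem (Lemma 2).

Hence $a\le k-m-3$. The textbook induction for Akizuki–Nakano vanishing turns this inequality into the theorem.

### Credit for ideas

The idea of combining Hodge symmetry with a weight bound improved by one is that of [Bu1] and [PP]. The cyclic cover induction is that of Esnault and Viehweg [EV]. Versions for Du Bois complexes of the exact sequences it uses appear in [GNPP], [Ko2] and [NN].

The factorization in Lemma 1 is in the style of [DJ] and [KS], and a related Lefschetz theorem is [Bu2, Theorem 11.2]. Lemma 2 could be deduced from results on intersection cohomology [We], but we prove it directly.

## 2. Classical input

Let $P$ be a projective variety, $Z\subset P$ a closed subvariety, and $X=P\setminus Z$. There are proper hypercoverings $\epsilon:P_\bullet\to P$ and $Z_\bullet\to Z$ by smooth projective varieties, with a compatible map $Z_\bullet\to P_\bullet$. We may take $P_0\to P$ to be a resolution of singularities [De, §6.2]. Proper hypercoverings are stable under base change. By definition,
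$$\underline\Omega^p_P=R\epsilon_*\Omega^p_{P_\bullet},\qquad \underline\Omega^p_{P,Z}=\operatorname{Cone}\big(\underline\Omega^p_P\to\underline\Omega^p_Z\big)[-1].$$
We use Godement resolutions, so that these constructions are functorial and exact.

Besides Bertini's theorem, Serre vanishing and duality, and hard Lefschetz for smooth projective varieties, we use the following five facts. Unspecified coefficients are $\mathbb C$, and $H_c^*$ always refers to the analytic topology.

**(A)** The complex $\underline\Omega^p_{P,Z}$ lies in $D^b_{\rm coh}(P)$ and is independent of the hypercoverings. It is concentrated in degrees $\ge0$, is zero for $p<0$, and restricts to $\underline\Omega_X^p$ on $X$. The complex $\underline\Omega_X^p$ commutes with étale pullback and equals $\Omega_X^p$ on the smooth locus. See [DB], [GNPP, Exposé V] and [Ko1].

**(B)** The same construction with holomorphic de Rham complexes gives a filtered complex $(K,F)$ on $P^{\rm an}$, with $F^0K=K$ and $\operatorname{gr}_F^pK=(\underline\Omega^p_{P,Z})^{\rm an}[-p]$. It resolves the extension by zero of $\mathbb C_X$ and induces the Hodge filtration on $H^i(P,K)=H^i_c(X)$. Its spectral sequence degenerates at $E_1$, so that, functorially in $(P,Z)$,
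$$H^q(P,\underline\Omega^p_{P,Z})=\operatorname{gr}_F^pH_c^{p+q}(X).$$
See [De, §§8.1, 8.3], [DB] and [Ko1].

**(C)** If $\widetilde P\to P$ is surjective and $\widetilde P$ is smooth and projective, then the kernel of $H^i_c(X)\to H^i(\widetilde P)$ is $W_{i-1}H^i_c(X)$. This is [De, 8.2.4 and 8.2.5], combined with the exact sequence $H^{i-1}(Z)\to H^i_c(X)\to H^i(P)$.

**(D)** (Artin vanishing.) If $\mathcal F$ is an algebraically constructible sheaf on an affine variety $V$, then $H^q(V,\mathcal F)=0$ for $q>\dim\operatorname{Supp}\mathcal F$. See [La, Theorem 3.1.13].

**(E)** $H^q_c(\mathbb C^N,\mathcal O^{\rm an})=0$ for $q\ne N$. See [Se].

## 3. Two bounds on Hodge types

**Lemma 1.** *If an affine variety $U$ satisfies $C(k,m)$, then $F^{m+1}H^i_c(U)=H^i_c(U)$ for $i<k$.*

*Proof.* First let $E\in D^b_{\rm coh}(U)$ have depth $\ge d$, and choose a closed embedding $U\subset\mathbb A^N$. On $\mathbb A^N$, the complex $\mathbb DE$ is represented by a bounded complex of finite free modules in degrees $\le-d$. Dualizing, $E$ is represented by such a complex in degrees $\ge d-N$. By (E),
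$$H^q_c(U,E^{\rm an})=0\qquad\text{for }q<d.\tag{1}$$

Now let $\overline U$ be a projective closure of $U$, and let $(K,F)$ be the complex of (B) for $(\overline U,\overline U\setminus U)$. Put $Q=K/F^{m+1}K$. On $U$, the graded pieces of $Q$ are $(\underline\Omega^p_U)^{\rm an}[-p]$ for $0\le p\le m$. Hence $H^i_c(U,Q)=0$ for $i<k$, by (1). In the commutative square
$$\begin{array}{ccc}H^i_c(U,K)&\longrightarrow&H^i(\overline U,K)\\ \downarrow&&\downarrow\\ H^i_c(U,Q)&\longrightarrow&H^i(\overline U,Q)\end{array}$$
the top arrow is an isomorphism, because $K$ is acyclic off $U$. So the right arrow is zero for $i<k$. Its kernel is $F^{m+1}H^i_c(U)$. ∎

### The double cover

Keep the notation of §2, with $X$ dense in $P$ and $P_0\to P$ a resolution. Let $L$ be a very ample line bundle on $P$. Let $s\in H^0(P,L^2)$ be very general, with divisor $D$, and let
$$\pi:Y=\operatorname{Spec}_P(\mathcal O_P\oplus L^{-1})\longrightarrow P$$
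be the double cover $t^2=s$. A superscript minus denotes the $(-1)$-eigenspace of the involution $t\mapsto-t$. Since $s$ is general, $D$ and $Y$ are reduced and $X\cap D$ is dense in $D$.

Let $S$ run over the countably many connected components of the terms of $P_\bullet$ and $Z_\bullet$. By Bertini, each $D_S=D\times_PS$ is a smooth divisor in $S$, possibly empty. Hence each $Y_S=Y\times_PS$ is smooth. Base change therefore gives smooth proper hypercoverings for the pairs $(D,D\cap Z)$ and $(Y,\pi^{-1}Z)$.

**Lemma 2.** *If every irreducible component of $P$ has dimension $>i$, then $H^i_c(\pi^{-1}X)^-$ has weights $\le i-1$.*

*Proof.* Let $S$ be a component of $P_0$, let $f:Y_S\to Y$ be the projection, and let $\alpha\in H^i(Y)^-$. By (C), it suffices to show that $f^*\alpha=0$.

Put $n=\dim S$ and $r=n-i>0$. Let $\eta\in H^2(Y_S)$ be the pullback of an ample class on $S$, so that $\eta$ is ample and invariant. By hard Lefschetz, it suffices to show that the anti-invariant class
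$$\beta=\eta^r\cup f^*\alpha\in H^{n+r}(Y_S)$$
is zero.

View $\eta^r$ as a morphism $\mathbb C_Y[-2r]\to Rf_*\mathbb C$. On cohomology it sends $\alpha$ to $\beta$. Its source lies in degree $2r$, so it factors through $T=\tau_{\le2r}Rf_*\mathbb C$. Thus $\beta$ comes from $H^{n+r}(Y,T)$.

We claim that
$$\dim\operatorname{Supp}R^\ell f_*\mathbb C<n+r-\ell\qquad\text{for }0\le\ell\le2r.$$
This is clear for $\ell=0$. For $\ell>0$, the fibres over the support have dimension $\ge\ell/2$. Since $f$ is generically finite onto its image, the positive-dimensional components of its fibres lie in a subvariety of dimension $\le n-1$. So the support has dimension at most $n-1-\ell/2<n+r-\ell$, as claimed.

The variety $V=\pi^{-1}(P\setminus D)$ is affine, so the claim and (D) give $H^{n+r}(V,T)=0$. Hence $\beta$ vanishes on $f^{-1}V$, which is the complement of the smooth ramification divisor of $Y_S\to S$. By the Gysin sequence, $\beta$ is pushed forward from that divisor. The involution fixes the divisor pointwise, so $\beta$ is invariant. Being also anti-invariant, it is zero. ∎

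## 4. Proof of the theorem

**Proposition 3.** *Let $P$ be a projective variety and $X=P\setminus Z$ a dense affine open subset satisfying $C(k,m)$, with $m\ge0$. Then for every very ample line bundle $L$,*
$$H^q(P,\underline\Omega^p_{P,Z}\otimes L^{-1})=0\qquad\text{whenever }p+q<k\text{ and }p\ge k-m-2.$$

*Proof.* We use induction on $k$. If $k\le0$, then $p<0$ or $q<0$, and the group vanishes by (A). For $k>0$, take $D$ and $Y$ as in §3.

*Step 1: $X\cap D$ satisfies $C(k-1,m)$.* On each $S$ we have exact sequences
$$0\to\Omega^p_S\otimes L^{-2}\xrightarrow{\,s\,}\Omega^p_S\to\Omega^p_S|_{D_S}\to0,$$
$$0\to\Omega^{p-1}_{D_S}\otimes L^{-2}\xrightarrow{ds\wedge}\Omega^p_S|_{D_S}\to\Omega^p_{D_S}\to0.$$
They are compatible with the simplicial maps, since $s$ comes from $P$. Applying $R\epsilon_*$ and restricting to $X$ gives a complex $G^p$ and exact triangles
$$\underline\Omega^p_X\otimes L^{-2}\to\underline\Omega^p_X\to G^p\xrightarrow{+1},\qquad \underline\Omega^{p-1}_{X\cap D}\otimes L^{-2}\to G^p\to\underline\Omega^p_{X\cap D}\xrightarrow{+1}.$$
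The cone of a map $A\to B$ has depth at least $\min(\operatorname{depth}A-1,\operatorname{depth}B)$. For $p\le m$, the first triangle therefore gives $\operatorname{depth}G^p\ge k-1-p$. The second then gives $\operatorname{depth}\underline\Omega^p_{X\cap D}\ge k-1-p$, by induction on $p$.

*Step 2: if $i<k$ and $p\ge k-m-2$, then $\operatorname{gr}_F^pH^i_c(\pi^{-1}X)^-=0$.* Put $M=H^i_c(\pi^{-1}X)^-$. This is a mixed Hodge structure defined over $\mathbb Q$, because the eigenvalue $-1$ is rational. Let $(a,b)$ be a Hodge type of $M$, meaning that $(\operatorname{gr}^W_{a+b}M)^{a,b}\ne0$.

The variety $U=\pi^{-1}(X\setminus D)$ is affine. It is étale over $X$, so it satisfies $C(k,m)$. The involution fixes $\pi^{-1}X\setminus U$ pointwise, so $M=H^i_c(U)^-$. Lemma 1 gives $F^{m+1}M=M$. By Hodge symmetry $(b,a)$ is also a type of $M$, and therefore $b\ge m+1$.

Since $m\ge0$, we have $\operatorname{depth}\underline\Omega^0_X\ge k$. At smooth points, this says that every component of $X$, hence of $P$, has dimension $\ge k>i$. Lemma 2 gives $a+b\le i-1\le k-2$. Thus $a\le k-m-3$, which proves the assertion.

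*Step 3: the residue sequence.* Trivialize $L$ locally on $P$. The anti-invariant $p$-forms on $Y_S$ are locally the forms $t\,\omega+dt\wedge\omega'$, where $\omega$ and $\omega'$ are forms on $S$. Sending such a form to $\omega'|_{D_S}$ gives an exact sequence
$$0\to\Omega^p_S\otimes L^{-1}\to(\pi_*\Omega^p_{Y_S})^-\to\Omega^{p-1}_{D_S}\otimes L^{-1}\to0.$$
Since $2\,dt=t\,ds/s$, this is, up to a factor $2$, the usual residue sequence for $\Omega_S^p(\log D_S)\otimes L^{-1}$. It is compatible with all the maps in $Z_\bullet\to P_\bullet$, because $t$ comes from $Y$. We obtain an exact triangle
$$\underline\Omega^p_{P,Z}\otimes L^{-1}\to\big(\pi_*\underline\Omega^p_{Y,\pi^{-1}Z}\big)^-\to\underline\Omega^{p-1}_{D,D\cap Z}\otimes L^{-1}\xrightarrow{+1}.$$
By (B), its cohomology sequence contains
$$H^{q-1}\big(D,\underline\Omega^{p-1}_{D,D\cap Z}\otimes L^{-1}\big)\to H^q\big(P,\underline\Omega^p_{P,Z}\otimes L^{-1}\big)\to\operatorname{gr}_F^pH_c^{p+q}(\pi^{-1}X)^-.$$

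Suppose that $p+q<k$ and $p\ge k-m-2$. The right term vanishes by Step 2. The left term vanishes by Step 1 and the induction hypothesis, since
$$(p-1)+(q-1)<k-1\quad\text{and}\quad p-1\ge(k-1)-m-2.$$
So the middle term vanishes. ∎

**Proof of the Theorem.** The statement is local, so assume that $X$ is affine. Let $P$ be a projective closure of $X$, put $Z=P\setminus X$, and fix $p\ge k-m-2$.

Suppose that $m\ge0$, and put $E=\underline\Omega^p_{P,Z}$. Choose a very ample $L$ such that the finitely many nonzero sheaves $\mathcal H^{-q}(\mathbb DE)\otimes L$ are globally generated and have no higher cohomology. Serre duality gives
$$H^0\big(P,\mathcal H^{-q}(\mathbb DE)\otimes L\big)=H^{-q}(P,\mathbb DE\otimes L)=H^q(P,E\otimes L^{-1})^\vee.$$
By Proposition 3, this is zero for $q<k-p$. Hence $\mathcal H^{-q}\mathbb DE=0$ for $q<k-p$. Restricting to $X$ gives $\operatorname{depth}\underline\Omega_X^p\ge k-p$.

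If $m<0$, then $k-p\le1$, so it suffices to show that $\operatorname{depth}\underline\Omega_X^p\ge1$. The complex $\underline\Omega_X^p$ lies in degrees $\ge0$. By construction, $\mathcal H^0\underline\Omega_X^p$ is a subsheaf of $(\epsilon_{0*}\Omega^p_{P_0})|_X$. Since $\epsilon_0:P_0\to P$ is a resolution and $X$ has no isolated points, this sheaf has no nonzero section supported at a point. Thus $H^q_x(\underline\Omega^p_X)=0$ for all $q\le0$ and all closed points $x$. ∎
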